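\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Symmetric lotteries for two-sided matching problems:\\ a uniqueness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In the one-to-one two-sided matching model, no resolute mechanism is both stable and gender fair. Lotteries remove this conflict, but they leave many candidates. We show that a few elementary properties of the deferred acceptance algorithm select one of them. Both versions of the algorithm are stable, ignore individuals who are disconnected from the market, and meet a proportionality condition and a non-bossiness condition when a list is truncated. We prove that every gender fair random mechanism with these properties assigns partners with the same probabilities as the uniform lottery over all stable matchings. Under a stronger condition on truncations, stability need not be assumed: Pareto optimality and gender fairness determine the whole lottery. We also prove that the uniform lottery and the median stable matchings are population monotonic, and that every mechanism meeting our requirements has assignment probabilities that are \#P-hard to compute. The main proof embeds a given market in a larger one having exactly one more stable matching.
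\end{abstract}

\section{Introduction}

This paper asks what a gender fair counterpart of the deferred acceptance algorithm should be. We work in the marriage model of Gale and Shapley (1962). There is a set $W$ of women and a set $M$ of men, and every individual strictly ranks the acceptable members of the other set. A matching is stable if no woman and man prefer each other to what they are assigned. Deferred acceptance produces the stable matching that is best for all women or the one that is best for all men, depending on which side proposes. We denote the two resulting mechanisms by $GS_w$ and $GS_m$.

A mechanism is symmetric, or gender fair, if renaming the individuals, possibly exchanging the two sides, has no effect other than renaming the outcome. For resolute mechanisms, which select a single matching, symmetry is essentially unattainable. Early results of this kind are due to Masarani and Gokturk (1989) and Endriss (2020). Bubboloni, Gori and Meo (2024), whose paper is our starting point, prove that with complete lists a resolute and symmetric mechanism exists exactly when the common size of the two sides is odd. Even then, it must sometimes give everybody the worst partner. When individuals may remain single, they prove that no such mechanism is Pareto optimal.

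The usual remedy is to select one lottery rather than one matching. Existence is then no longer an issue. One may toss a coin between $GS_w$ and $GS_m$, use the random order mechanism (Ma, 1996), or use employment by lotto (Aldershof et al., 1999); see Klaus and Klijn (2006) for a comparison of the last two. One may also randomize over the egalitarian or the sex-equal stable matchings (Gusfield and Irving, 1989), over the median ones (Teo and Sethuraman, 1998), or over all of them. The difficulty is that stability and symmetry do not tell us how to choose among these proposals.

We choose by keeping three further properties of $GS_w$ and $GS_m$. Two concern truncations, in which an individual deletes some entries from the end of his or her list. \emph{Proportionality} says that a truncation does not change that individual's own odds between two retained partners. \emph{Weak non-bossiness} says that a matched individual whose own prospects are unaffected by a truncation does not affect anybody else's. The third property says that the mechanism \emph{ignores spectators}, namely individuals and couples who are disconnected from the rest of the market. A stable mechanism with these three properties is called \emph{regular}.

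Let $UN$ be the mechanism that draws a stable matching uniformly at random. Our main result is the following.
\begin{itemize}
\item[(A)] $UN$ is regular and symmetric. Every regular and symmetric random mechanism gives each individual the same lottery over partners as $UN$ (Theorem \ref{main}).
\end{itemize}
None of the assumptions mentions the number of stable matchings, and proportionality constrains only the lottery of the individual who truncates. Yet the assumptions force the mechanism to count. This has a computational cost.
\begin{itemize}
\item[(B)] For every regular and symmetric random mechanism, computing the assignment probabilities is \#P-hard (Theorem \ref{hard}).
\end{itemize}
On the other hand, the classical comparative statics of deferred acceptance (Gale and Sotomayor, 1985) survive, although they were not assumed.
\begin{itemize}
\item[(C)] Under $UN$, the arrival of a man makes every woman weakly better off and every other man weakly worse off in the sense of stochastic dominance. The two median stable matchings have the corresponding deterministic property (Theorem \ref{pop} and Corollary \ref{median}).
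\end{itemize}
Finally, we consider a stronger condition, \emph{coherence}, under which a truncation simply filters the outcome. It allows us to fix the population and to derive stability.
\begin{itemize}
\item[(D)] The stable correspondence is the only decisive, Pareto optimal and coherent matching mechanism (Theorem \ref{core}).
\item[(E)] $UN$ is the only Pareto optimal, coherent and symmetric random mechanism (Theorem \ref{joint}).
\end{itemize}

The closest earlier results characterize either the whole set of stable matchings (Sasaki and Toda, 1992; Toda, 2006; Nizamogullari and \"Ozkal-Sanver, 2014) or one of its two extremes (Kojima and Manea, 2010). Alkan and Y{\i}ld{\i}z (2022) characterize the family of rules that optimize a modular function over the stable matchings. The uniform lottery has been studied as a sampling problem (Bhatnagar et al., 2008). We know of no earlier axiomatic characterization of it, or of any other gender fair stable lottery.

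Our axioms have well-known ancestors. Proportionality and coherence adapt the choice axiom of Luce (1959). They are related to the truncation invariance of Ehlers (2008) and to the individually rational monotonicity of Kojima and Manea (2010), but we impose them on both sides at once. Non-bossiness goes back to Satterthwaite and Sonnenschein (1981). Its unrestricted form is incompatible with stability (Kojima, 2010), and Bando and Imamura (2016) use a version restricted to truncations.

Two ideas in the proofs are also borrowed. One is the elimination of a rotation (Irving and Leather, 1986). The other is the use of profiles fixed by a cyclic permutation that exchanges the sides, which drives the impossibility theorems of Bubboloni, Gori and Meo (2024). For lotteries, such a permutation forces certain probabilities to equal $1/2$. The new step is a construction that propagates this information to all profiles.

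Section 2 collects some notation and an inequality, and Section 3 describes the model. Section 4 contains the research problem and results (A)--(C). Section 5 contains (D) and (E), and Section 6 concludes. Most proofs are in the appendices.

\section{Basic preliminaries}

A lottery on a finite set $X$ is a probability distribution $\lambda$ on $X$. For $Y\subseteq X$ we write $\lambda(Y)=\sum_{y\in Y}\lambda(y)$. The support of $\lambda$ is the set of elements having positive probability.

A linear order is written as a list, from the best entry to the worst. An \emph{upper set} of a list is the set of its first $j$ entries, for some $j\ge 0$. It may be empty or the whole list.

We need the following inequality of Daykin (1977), which is a special case of the theorem of Ahlswede and Daykin (1978). If $X$ and $Y$ are subsets of a finite distributive lattice, then
\begin{equation}\label{daykin}
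|X|\,|Y|\le |\{a\vee b: a\in X,\ b\in Y\}|\cdot|\{a\wedge b: a\in X,\ b\in Y\}|.
\end{equation}

\section{Setup of the model}

\subsection{Preference profiles}

A \emph{profile} $p$ consists of two disjoint finite sets $W,M\subseteq\mathbb N$ and, for every $z\in I=W\cup M$, a list $p(z)$ of some members of the other side. We denote the set of entries of $p(z)$ by $A_p(z)$ and assume that
\begin{equation}\label{mutual}
u\in A_p(z)\iff z\in A_p(u).
\end{equation}
In that case the pair $\{z,u\}$ is \emph{acceptable}. Individual $z$ prefers every entry of $p(z)$ to being single. We normally write $x$ for a woman, $y$ for a man and $z$ for either.

Condition \eqref{mutual} means that mechanisms disregard unreciprocated entries, as deferred acceptance does. This is part of our assumptions, and Section \ref{gen} shows that it matters.

The set of all profiles is $\mathcal P$. The set of those with $W=\{1,\dots,n\}$ and $M=\{n+1,\dots,2n\}$ is $\mathcal P_n$.

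Let $B$ be an upper set of $p(z)$. The \emph{truncation} $p|(z,B)$ is obtained by making the pairs $\{z,u\}$ with $u\notin B$ unacceptable and keeping all remaining entries in their order.

\subsection{Matchings}

A \emph{matching} for $p$ is a permutation $\mu$ of $I$ such that $\mu(\mu(z))=z$ and $\mu(z)\in A_p(z)\cup\{z\}$ for every $z$. If $\mu(z)=z$, then $z$ is single. An acceptable pair \emph{blocks} $\mu$ if each member strictly prefers the other to his or her assignment under $\mu$. A matching is \emph{stable} if no pair blocks it. It is \emph{Pareto optimal} if no other matching is at least as good for everybody. Stable matchings are Pareto optimal.

We write $ST(p)$ for the set of stable matchings. If $\mu(z)=u\neq z$ for some $\mu\in ST(p)$, then $u$ is a \emph{stable partner} of $z$. The next facts are classical; see Roth and Sotomayor (1990, Chapter 2).

\begin{proposition}\label{classic}
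Let $p\in\mathcal P$.
\begin{itemize}
\item[$(i)$] There is $\mu_w\in ST(p)$ that, among stable matchings, is best for every woman and worst for every man. There is $\mu_m\in ST(p)$ with the roles reversed.
\item[$(ii)$] All stable matchings have the same set of single individuals.
\item[$(iii)$] If $\mu,\nu\in ST(p)$ and $z$ strictly prefers $\nu$ to $\mu$, then $\mu(z)$ and $\nu(z)$ strictly prefer $\mu$ to $\nu$.
\end{itemize}
\end{proposition}

\subsection{Matching mechanisms}

The domain of a mechanism is either $\mathcal P$ or some $\mathcal P_n$. A \emph{matching mechanism} assigns a set of matchings to each profile in its domain. It is \emph{decisive} if that set is never empty. A \emph{random mechanism} $F$ assigns to each profile $p$ one lottery $F(p)$ on the matchings for $p$. A mechanism is stable [Pareto optimal] if so is every matching that it selects, or selects with positive probability.

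For a random mechanism $F$, let $F_z(p)$ be the distribution of $\mu(z)$ when $\mu$ is drawn from $F(p)$. The numbers $F_x(p)(y)=F_y(p)(x)$ are the \emph{assignment probabilities}. They determine the expected utility of every individual.

The random mechanisms $GS_w$ and $GS_m$ select $\mu_w$ and $\mu_m$, respectively, with probability one. The lottery $UN(p)$ is uniform on $ST(p)$.

\subsection{Symmetric mechanisms}

Let $p$ and $p'$ have sides $W,M$ and $W',M'$. An \emph{isomorphism} from $p$ to $p'$ is a bijection $\varphi:W\cup M\to W'\cup M'$ such that $\{\varphi(W),\varphi(M)\}=\{W',M'\}$ and, for every $z$, the list $p'(\varphi(z))$ is the entry-by-entry image of $p(z)$.

\begin{definition}
A random mechanism $F$ is \emph{symmetric} if $F(p')(\varphi\mu\varphi^{-1})=F(p)(\mu)$ for all $p,p'$ in its domain, every isomorphism $\varphi$ from $p$ to $p'$, and every matching $\mu$ for $p$.
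\end{definition}

On $\mathcal P_n$ this is the analogue for lotteries of the $G^*$-symmetry of Bubboloni, Gori and Meo (2024). They show that $G^*$-symmetry is equivalent to the gender fairness of \"Ozkal-Sanver (2004).

\section{Research problem and main results}

\subsection{The research problem}

\begin{definition}
A random mechanism $F$ on $\mathcal P$ is \emph{regular} if it is stable and has the following properties, where $q=p|(z,B)$ is an arbitrary truncation.
\begin{itemize}
\item \emph{Proportionality.} For all $a,b\in B$,
\[
F_z(p)(a)\,F_z(q)(b)=F_z(p)(b)\,F_z(q)(a).
\]
\item \emph{Weak non-bossiness.} If $F_z(p)(B)=1$ and $F_z(q)=F_z(p)$, then $F_u(q)=F_u(p)$ for every individual $u$.
\item \emph{Ignoring spectators.} Removing an individual with an empty list, or two individuals who list only each other, does not change $F_u$ for any remaining individual $u$.
\end{itemize}
\end{definition}

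We shall see that $GS_w$ and $GS_m$ are regular. They are not symmetric, which suggests the following question.

\medskip
\noindent\textbf{Main Problem.} Which assignment probabilities can a regular and symmetric random mechanism produce?
\medskip

The obvious attempt fails. Consider the profile
\[
\begin{array}{|ccc||ccc|}
\hline
1&2&3&4&5&6\\
\hline\hline
4&5&6&2&3&1\\
5&6&4&3&1&2\\
6&4&5&1&2&3\\
\hline
\end{array}
\]
whose stable matchings are $(14)(25)(36)$, $(15)(26)(34)$ and $(16)(24)(35)$. A fair coin toss between $GS_w$ and $GS_m$ matches woman 1 with man 4 with probability $1/2$, and never with man 5. If she deletes man 6, men 4 and 5 become equally likely. Hence the coin toss is not proportional.

\subsection{A preliminary result on truncations}

For an upper set $B$ of $p(z)$, the set
\[
C_p(z,B)=\{\mu\in ST(p):\mu(z)\in B\}
\]
is called a \emph{cut} of $z$. It is \emph{proper} if it is neither empty nor equal to $ST(p)$. The next lemma is well known.

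\begin{lemma}\label{trunc}
Let $q=p|(z,B)$. Then $C_q(z,B)=C_p(z,B)$. If this set is nonempty, it equals $ST(q)$. Otherwise $z$ is single in every matching of $ST(q)$.
\end{lemma}

\begin{proof}
The matchings $\mu$ with $\mu(z)\in B$ are the same for $p$ and $q$. No deleted pair blocks such a matching, since $z$ prefers $\mu(z)$ to every deleted entry. This proves the first assertion, and the third follows from it. The second follows from Proposition \ref{classic}$(ii)$ applied to $q$.
\end{proof}

\begin{proposition}\label{examples}
$GS_w$, $GS_m$ and $UN$ are regular, and $UN$ is symmetric.
\end{proposition}

\begin{proof}
All three are stable. They ignore spectators because removing spectators does not change the stable matchings of the other individuals.

Let $q=p|(z,B)$. If $\mu_w(z)\notin B$, then for $GS_w$ both sides of the proportionality equation vanish, and the hypothesis of weak non-bossiness fails. If $\mu_w(z)\in B$, then $\mu_w\in ST(q)\subseteq ST(p)$ by Lemma \ref{trunc}, so $GS_w(q)=GS_w(p)$. Thus $GS_w$ is regular, and likewise $GS_m$.

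For $UN$, both conditions are trivial if $C_p(z,B)$ is empty. Otherwise $UN(q)$ is $UN(p)$ conditioned on $C_p(z,B)$, which implies both. Finally, an isomorphism induces a bijection between the sets of stable matchings, so $UN$ is symmetric.
\end{proof}

\subsection{Possibility and impossibility results}\label{results}

The first theorem solves the Main Problem. It is proved in Appendix \ref{appB}. The other results of this subsection are proved in Appendix \ref{appC}.

\begin{theorem}\label{main}
Let $F$ be a regular and symmetric random mechanism on $\mathcal P$. Then $F_z(p)=UN_z(p)$ for every profile $p$ and every individual $z$. In other words, for every woman $x$ and every man $y$,
\[
F_x(p)(y)=\frac{|\{\mu\in ST(p):\mu(x)=y\}|}{|ST(p)|}.
\]
\end{theorem}

The regular mechanisms $GS_w$ and $GS_m$ are computable in polynomial time. The next result shows the price of adding symmetry.

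\begin{theorem}\label{hard}
Let $F$ be a regular and symmetric random mechanism on $\mathcal P$. Computing its assignment probabilities exactly is \#P-hard under polynomial-time Turing reductions.
\end{theorem}

The lottery selected by Theorem \ref{main} also has properties that are not among the axioms.

\begin{theorem}\label{pop}
Let $p$ be obtained from $q\in\mathcal P$ by removing a man $y_0$. Then $UN_x(q)$ first-order stochastically dominates $UN_x(p)$ for every woman $x$, and $UN_y(p)$ first-order stochastically dominates $UN_y(q)$ for every man $y\ne y_0$. The same holds with the two sides exchanged.
\end{theorem}

This has a consequence for deterministic mechanisms. Let $N=|ST(p)|$, and let everybody sort his or her $N$ assignments under the stable matchings, with repetitions. Giving every woman her $j$-th best assignment yields a stable matching $\alpha_j$, in which every man gets his $(N+1-j)$-th best (Teo and Sethuraman, 1998). The \emph{median stable matchings} are $\alpha_{\lceil N/2\rceil}$ and $\alpha_{\lfloor N/2\rfloor+1}$.

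\begin{corollary}\label{median}
Under each of the two median rules, the arrival of a man makes every woman weakly better off and every other man weakly worse off. The same holds with the two sides exchanged.
\end{corollary}

\section{A generalization: deriving stability}\label{gen}

Proportionality restricts only the lottery of the individual who truncates. We now restrict the whole outcome. In exchange, we replace stability by Pareto optimality and keep the population fixed.

\begin{definition}
A matching mechanism $F$ is \emph{coherent} if the following holds for every truncation $q=p|(z,B)$. If the set $\{\mu\in F(p):\mu(z)\in B\}$ is nonempty, it equals $F(q)$. Otherwise $z$ is single in every matching of $F(q)$.

A random mechanism $F$ is \emph{coherent} if the following holds for every truncation $q=p|(z,B)$. If $F_z(p)(B)>0$, then $F(q)$ is $F(p)$ conditioned on the event $\mu(z)\in B$. Otherwise $F_z(q)(B)=0$.
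\end{definition}

Thus an individual who raises his or her threshold discards the outcomes below it, but cannot reach a partner who was previously out of reach. The choice $B=A_p(z)$ is allowed. It shows that all the matchings selected at a given profile have the same single individuals.

The next two theorems are proved in Appendix \ref{appD}.

\begin{theorem}\label{core}
A matching mechanism on $\mathcal P_n$ is decisive, Pareto optimal and coherent if and only if it is $ST$.
\end{theorem}

\begin{theorem}\label{joint}
A random mechanism on $\mathcal P_n$ is Pareto optimal, coherent and symmetric if and only if it is $UN$.
\end{theorem}

For $n\ge3$ the three assumptions of Theorem \ref{joint} are independent. Leaving everybody single violates only Pareto optimality. The coin toss between $GS_w$ and $GS_m$ violates only coherence. Giving weight $2$ to the stable matchings that contain the pair $\{1,n+1\}$ and weight $1$ to the others violates only symmetry.

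Convention \eqref{mutual} is needed as well. If unreciprocated entries stayed in the lists, one could give each stable matching the weight $2^{-r}$, where $r$ is the sum of the positions of the assigned partners. That mechanism is stable, coherent and symmetric.

\section{Conclusions and future research}

Gender fairness and stability cannot be reconciled by a mechanism that selects one matching. They can be reconciled by a lottery, and if the lottery is to be regular like deferred acceptance, its assignment probabilities are unique. Under coherence, both stability and the entire lottery follow from Pareto optimality and symmetry.

The results have two practical limits. First, $UN$ is stable and is therefore manipulable by truncations (compare Roth, 1982). Second, we have not been able to decide whether $UN$ can be implemented efficiently. Theorem \ref{hard} concerns exact probabilities and does not exclude approximate sampling in polynomial time. Approximately counting stable matchings is equivalent to approximately counting independent sets in bipartite graphs (Chebolu et al., 2012). Liu and Yin (2026) give a subexponential algorithm for that problem, and we know of no polynomial one. Our results give that open problem an economic meaning.

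It would also be interesting to know whether weak non-bossiness can be removed from Theorem \ref{main}, and to describe all regular mechanisms that are invariant under renamings within each side.

\appendix

\section{Cuts and reduced profiles}\label{appA}

\begin{lemma}\label{compl}
The complement in $ST(p)$ of a proper cut of a woman is a proper cut of a man, and conversely.
\end{lemma}

\begin{proof}
Let $C=C_p(x,B)$ be proper, and let $y$ be the worst stable partner of $x$ in $B$. Then $C$ consists of the stable matchings in which $x$ gets $y$ or better.

If $\mu\in ST(p)\setminus C$, then $x$ prefers $y$ to $\mu(x)$. By stability, $y$ strictly prefers $\mu(y)$ to $x$. If $\mu\in C$ and $\mu(x)\neq y$, compare $\mu$ with a stable matching containing $\{x,y\}$. By Proposition \ref{classic}$(iii)$, $y$ strictly prefers $x$ to $\mu(y)$.

Hence $ST(p)\setminus C$ is the cut of $y$ given by the entries above $x$. The converse follows by exchanging the sides.
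\end{proof}

A truncation $p|(z,B)$ is \emph{idle} if $C_p(z,B)=ST(p)$. By Lemma \ref{trunc}, it does not change the set of stable matchings. A profile is \emph{reduced} if, for every individual who is matched in the stable matchings, the last entry of his or her list is a stable partner. If a profile is not reduced, some idle truncation deletes a pair. So every profile can be turned into a reduced one by finitely many idle truncations.

\begin{lemma}\label{reduced}
Let $p$ be reduced. The individuals who are single in the stable matchings have empty lists. Every other man $y$ has first entry $\mu_m(y)$ and last entry $\mu_w(y)$. Every other woman $x$ has first entry $\mu_w(x)$ and last entry $\mu_m(x)$.
\end{lemma}

\begin{proof}
The assertions on last entries follow from Proposition \ref{classic}$(i)$. So under $\mu_m$ every woman is single or has her last entry. If a man preferred some acceptable woman to his assignment under $\mu_m$, the two would block $\mu_m$. Hence every matched man has his first entry under $\mu_m$, and every single man has an empty list. The argument for women uses $\mu_w$.
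\end{proof}

A profile is \emph{circular} if it is reduced and all its lists have at most two entries.

\begin{lemma}\label{circular}
Let $p$ be reduced, and suppose that all proper cuts of women have the same cardinality. Then $p$ is circular. In particular, a reduced profile with two stable matchings is circular.
\end{lemma}

\begin{proof}
By Lemma \ref{compl}, all proper cuts of men also have a common cardinality. An individual with three stable partners would have two strictly nested proper cuts. So everybody has at most two stable partners.

Consider the graph whose edges are the acceptable pairs. Let $K$ be a connected component with at least two edges. It suffices to show that all lists in $K$ have two entries. If some $z\in K$ had just one entry $u$, then $\mu_m(z)=\mu_w(z)=u$. By Lemma \ref{reduced}, $z$ would be the only entry of $u$, and $K$ would be a single edge. So every list in $K$ has at least two entries.

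For a man $y\in K$, let $s(y)$ be his second entry and put $t(y)=\mu_m(s(y))$. The map $t$ sends the men of $K$ to men of $K$, so it has a cycle. Let $Y$ be the set of men on that cycle and let $X=\mu_m(Y)$. Since $s(y)=\mu_m(t(y))$, the map $s$ is a bijection from $Y$ to $X$. Let $\nu$ match every $y\in Y$ with $s(y)$ and agree with $\mu_m$ outside $X\cup Y$.

The matching $\nu$ is stable. Indeed, a man $y$ prefers a woman to $\nu(y)$ only if $y\in Y$ and that woman is $\mu_m(y)$. She ranks him last and is matched under $\nu$, so they do not block.

The first, second and last entries of every $y\in Y$ are therefore stable partners. Hence his second entry is his last. It follows that $\nu=\mu_w$ on $X\cup Y$, and that the men of $Y$ list only women of $X$.

Suppose that some $x\in X$ lists a man $y'\notin Y$. Then $y'\in K$. The two stable partners of $x$ are her first and last entries, and both are in $Y$. So $x\neq\mu_w(y')$, and $y'$ prefers $x$ to his last entry $\mu_w(y')$. Consider
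\[
C_1=\{\mu\in ST(p):\mu(y')=\mu_w(y')\},\qquad
C_2=\{\mu\in ST(p):\mu(x)=\mu_w(x)\}.
\]
These are the cuts given by the first entries of the women $\mu_w(y')$ and $x$. Both contain $\mu_w$ and not $\mu_m$, so both are proper. If $\mu\in C_1$, stability requires $x$ to prefer $\mu(x)$ to $y'$. Then $\mu(x)$ is not her last entry, so it is her first. Thus $C_1\subseteq C_2$. But $\nu\in C_2\setminus C_1$, which contradicts $|C_1|=|C_2|$.

We conclude that $K=X\cup Y$. Every edge of $K$ then belongs to $\mu_m$ or to $\mu_w$, so every list in $K$ has two entries.
\end{proof}

\begin{lemma}\label{auto}
Let $p$ be circular with $|W|=|M|$. Let $F$ be a stable and symmetric random mechanism whose domain contains $p$. Then $F(p)(\mu_m)=F(p)(\mu_w)$, and every individual with two entries gets each of them with probability $1/2$.
\end{lemma}

\begin{proof}
For an individual $z$ with a nonempty list, let $\varphi(z)$ be the first entry. By Lemma \ref{reduced}, $\varphi$ equals $\mu_m$ on such men and $\mu_w$ on such women. So it permutes these individuals and exchanges the sides, and $\varphi^{-1}(z)$ is the last entry of $z$. The two sides have equally many individuals with empty lists. Extend $\varphi$ to them by any permutation that exchanges the sides.

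A nonempty list $p(z)$ is $[\varphi(z),\varphi^{-1}(z)]$, with the two entries merged if they coincide. Its image under $\varphi$ is $[\varphi^2(z),z]$, which is $p(\varphi(z))$. Hence $\varphi$ is an isomorphism from $p$ to itself.

This isomorphism sends the pair $\{y,\varphi(y)\}$ of $\mu_m$ to the pair $\{\varphi(y),\varphi^2(y)\}$ of $\mu_w$. So $\varphi\mu_m\varphi^{-1}=\mu_w$, and the first assertion follows. If $z$ has two entries, then symmetry and stability give
\[
F_z(p)(\varphi(z))=F_{\varphi(z)}(p)(\varphi^2(z))=1-F_{\varphi(z)}(p)(z)=1-F_z(p)(\varphi(z)).
\]
This proves the second assertion.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{appB}

Throughout this appendix, $F$ is regular and symmetric.

\begin{lemma}\label{scale}
Let $q=p|(z,B)$ and suppose that $C_p(z,B)\ne\varnothing$. Then
\begin{equation}\label{cond}
F_z(p)(a)=F_z(p)(B)\,F_z(q)(a)\qquad\text{for every }a\in B.
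\end{equation}
If the truncation is idle, then $F_u(q)=F_u(p)$ for every individual $u$.
\end{lemma}

\begin{proof}
By Lemma \ref{trunc} and stability, $F_z(q)(B)=1$. Summing the proportionality equation over $b\in B$ gives \eqref{cond}. If the truncation is idle, then also $F_z(p)(B)=1$. So $F_z(p)=F_z(q)$, and weak non-bossiness applies.
\end{proof}

\subsection{Adding one stable matching}

A profile $p$ is \emph{extendable} if $W\neq\varnothing$, nobody is single in its stable matchings, and the last entry of every man $y$ is $\mu_w(y)$.

Let $p$ be extendable. Enumerate the pairs of $\mu_w$ in any order as $\{x_i,y_i\}$, with indices modulo $k=|W|$. The corresponding \emph{extension} $p^+$ has $k$ new women $a_i$ and $k$ new men $b_i$. Woman $a_i$ is added at the bottom of the list of $y_i$, man $b_i$ is added at the top of the list of $x_i$, and
\[
p^+(a_i)=[y_i,\,b_{i-1}],\qquad p^+(b_i)=[a_{i+1},\,x_i].
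\]
For a matching $\mu$ for $p$, let $\widehat\mu$ consist of $\mu$ and the pairs $\{a_i,b_{i-1}\}$. Let $\sigma$ consist of the pairs $\{a_i,y_i\}$ and $\{x_i,b_i\}$.

\begin{lemma}\label{ext}
$ST(p^+)=\{\widehat\mu:\mu\in ST(p)\}\cup\{\sigma\}$.
\end{lemma}

\begin{proof}
Under $\sigma$ every woman has her first entry, so $\sigma$ is stable.

Let $\mu$ be a matching for $p$ without single individuals. Under $\widehat\mu$, every $b_i$ has his first entry and every $y_i$ has a partner he prefers to $a_i$. So no new pair blocks $\widehat\mu$. Hence $\widehat\mu$ is stable for $p^+$ exactly when $\mu$ is stable for $p$.

Now let $\nu\in ST(p^+)$. Nobody is single under $\nu$, by Proposition \ref{classic}$(ii)$. If $\nu(a_i)=b_{i-1}$ for every $i$, then $\nu=\widehat\mu$ for some $\mu$, and $\mu\in ST(p)$ by the previous paragraph.

Otherwise $\nu(a_i)=y_i$ for some $i$. Then $\nu(b_{i-1})=x_{i-1}$, so $x_{i-1}$ strictly prefers $\nu$ to $\widehat{\mu_w}$. By Proposition \ref{classic}$(iii)$, $y_{i-1}$ strictly prefers $x_{i-1}$ to $\nu(y_{i-1})$. His only entry below $x_{i-1}$ is $a_{i-1}$, so $\nu(a_{i-1})=y_{i-1}$. Repeating this argument around the cycle of indices gives $\nu=\sigma$.
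\end{proof}

Put $\tau(p^+)=F(p^+)(\sigma)$. By Lemma \ref{ext}, for every $i$ this is the probability that $x_i$ gets $b_i$, and also the probability that $y_i$ gets $a_i$. So the same number appears in every individual's own lottery. This is what lets us compare truncations made by different individuals.

\begin{lemma}\label{old}
For every acceptable pair $\{x,y\}$ of $p$, we have $F_x(p^+)(y)=(1-\tau(p^+))\,F_x(p)(y)$.
\end{lemma}

\begin{proof}
Let $y=y_i$, and let $r$ be the truncation of $p^+$ in which $y_i$ deletes $a_i$. By Lemmas \ref{trunc} and \ref{ext}, $ST(r)=\{\widehat\mu:\mu\in ST(p)\}$. By \eqref{cond},
\[
F_y(p^+)(x)=(1-\tau(p^+))\,F_y(r)(x).
\]
Starting from $r$, let every other $y_j$ delete $a_j$ and let every $b_j$ delete $x_j$, one at a time. All these truncations are idle. They lead to the profile that consists of $p$ and the $k$ couples $\{a_j,b_{j-1}\}$, whose members list only each other. By Lemma \ref{scale}, and because $F$ ignores spectators, $F_y(r)=F_y(p)$.
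\end{proof}

\subsection{The induction}

Applying idle truncations and then removing the individuals with empty lists turns any profile into a reduced profile without single individuals. We call the result a \emph{reduction} of the original profile. It has the same number of stable matchings, and its two sides have equal size. By Lemma \ref{scale}, and because $F$ ignores spectators, the assignment probabilities of $F$ are unchanged. The same is true for $UN$.

\begin{proof}[Proof of Theorem \ref{main}]
We prove the following two statements together, by induction on $N\ge1$.
\begin{itemize}
\item[$(a)$] If $|ST(p)|=N$, then $F_z(p)=UN_z(p)$ for every $z$.
\item[$(b)$] If $|ST(p)|=N$ and $p$ is extendable, then $\tau(p^+)=1/(N+1)$ for every extension $p^+$.
\end{itemize}

Let $N=1$. Statement $(a)$ follows from stability. For $(b)$, the profile $p^+$ has two stable matchings, so a reduction of it is circular by Lemma \ref{circular}. Both entries of $a_1$ are stable partners and survive the reduction. Lemma \ref{auto} gives $\tau(p^+)=1/2$.

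Now let $N\geq2$, and assume both statements for all smaller values. A profile with $N$ stable matchings has $\mu_w\neq\mu_m$, so some woman has a proper cut.

\medskip
\noindent\emph{Step 1.} Let $p$ be extendable with $|ST(p)|=N$, let $p^+$ be an extension, and put $\tau=\tau(p^+)$. We claim that every proper cut $C$ of a woman satisfies
\begin{equation}\label{key}
(1-\tau)\,F(p)(C)=\tau\,|C|.
\end{equation}

Write $C=C_p(x_i,B)$ and let $q=p|(x_i,B)$. Then $ST(q)=C$. Since $C$ is nonempty and $B$ is an upper set, $\mu_w\in C$. So $\mu_w$ is also the woman-optimal stable matching for $q$, and it still gives every man his last entry. Therefore $q$ is extendable. With the same enumeration and the same new individuals,
\[
q^+=p^+|(x_i,\,B\cup\{b_i\}).
\]
As $|C|<N$, the induction hypothesis gives $F_{x_i}(q^+)(b_i)=1/(|C|+1)$. By Lemma \ref{old}, $F_{x_i}(p^+)(B)=(1-\tau)F(p)(C)$. Applying \eqref{cond} to this truncation of $p^+$, with $a=b_i$, we obtain
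\[
\tau=\frac{\tau+(1-\tau)F(p)(C)}{|C|+1}.
\]
This is \eqref{key}. Since $|C|\geq 1$, it also shows that $\tau\ne1$.

\medskip
\noindent\emph{Step 2.} We prove $(a)$. We may replace $p$ by a reduction. By Lemma \ref{reduced}, $p$ is then extendable. By \eqref{key}, there is a number $c$ such that $F(p)(C)=c\,|C|$ for every proper cut $C$ of a woman.

Let $p^*$ be the profile with the same lists as $p$, but with $M$ as the set of women and $W$ as the set of men. It is also extendable and has $N$ stable matchings. The identity is an isomorphism from $p$ to $p^*$, so $F(p^*)=F(p)$. Step 1 applied to $p^*$ gives a number $c'$ such that $F(p)(D)=c'\,|D|$ for every proper cut $D$ of a man of $p$. By Lemma \ref{compl}, every proper cut $C$ of a woman satisfies
\[
c\,|C|+c'\,(N-|C|)=1.
\]

Suppose that two proper cuts of women have different cardinalities. Subtracting the two equations gives $c=c'$, and hence $c=1/N$. Then $F_x(p)(B)=UN_x(p)(B)$ for every woman $x$ and every upper set $B$ of her list. For proper cuts we have just shown this, and for the other cuts it follows from stability. These numbers determine all the assignment probabilities, so $(a)$ holds.

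Suppose instead that all proper cuts of women have the same cardinality. Then $p$ is circular by Lemma \ref{circular}. Lemma \ref{auto} applies to both $F$ and $UN$. Under both mechanisms, an individual with two entries gets each with probability $1/2$, and an individual with one entry gets it for sure. Again $(a)$ holds.

\medskip
\noindent\emph{Step 3.} We prove $(b)$. Let $p$ be extendable with $|ST(p)|=N$, and choose a proper cut $C$ of a woman. By Step 2, $F(p)(C)=|C|/N$. So \eqref{key} becomes $(1-\tau)/N=\tau$, that is, $\tau=1/(N+1)$.
\end{proof}

\section{Proofs of the other results of Section \ref{results}}\label{appC}

\begin{proof}[Proof of Theorem \ref{hard}]
Counting the stable matchings of a profile $p\in\mathcal P_n$ with complete lists is \#P-complete (Irving and Leather, 1986). Given such a profile, compute $\mu_w$ by deferred acceptance. Put $p_0=p$. For $x=1,\dots,n$, obtain $p_x$ from $p_{x-1}$ by letting woman $x$ delete all entries below $\mu_w(x)$.

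By Lemma \ref{trunc} and the optimality of $\mu_w$, the set $ST(p_x)$ consists of the matchings in $ST(p)$ that agree with $\mu_w$ on the women $1,\dots,x$. In particular $|ST(p_n)|=1$. By Theorem \ref{main},
\[
\prod_{x=1}^n F_x(p_{x-1})(\mu_w(x))=\prod_{x=1}^n\frac{|ST(p_x)|}{|ST(p_{x-1})|}=\frac1{|ST(p)|}.
\]
So $n$ assignment probabilities determine $|ST(p)|$.
\end{proof}

The next lemma is a form of the classical lattice argument, applied to two different markets.

\begin{lemma}\label{two}
Let $p$ be obtained from $q$ by removing a man $y_0$, and let $\mu\in ST(p)$ and $\nu\in ST(q)$. There are $\kappa\in ST(q)$ and $\lambda\in ST(p)$ with the following properties. Every woman gets the better of her two assignments under $\kappa$ and the worse under $\lambda$. Every man other than $y_0$ gets the worse of his two assignments under $\kappa$ and the better under $\lambda$.
\end{lemma}

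\begin{proof}
Let $\Gamma$ be the graph formed by the pairs that belong to exactly one of $\mu$ and $\nu$. Its components are alternating paths and cycles, and $y_0$ has degree at most one. Say that a vertex of degree two \emph{rejects} the worse of its two edges.

An edge not containing $y_0$ is acceptable in both profiles and does not block the matching to which it does not belong. So it is rejected by at least one endpoint. A cycle with $\ell$ edges has $\ell$ vertices of degree two, and a path with $\ell$ edges has $\ell-1$. Counting rejections gives three facts: every path ends at $y_0$, the edge at $y_0$ is not rejected, and every other edge is rejected exactly once.

It follows that on each cycle all women prefer one of the two matchings and all men prefer the other. On the path, if there is one, we proceed from $y_0$ and find that all women prefer $\nu$ and all other men prefer $\mu$. In every component, put in $\kappa$ the edges of the matching preferred by the women, and put the other edges in $\lambda$. Add the common pairs of $\mu$ and $\nu$ to both. The two matchings give the stated assignments. Moreover $\kappa(y_0)=\nu(y_0)$, and no pair of $\lambda$ contains $y_0$.

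It remains to check stability. If a woman $x$ prefers a man $y$ to $\kappa(x)$, she prefers him to both $\mu(x)$ and $\nu(x)$. Then $y$ prefers $\nu(y)$ to $x$ and, if $y\neq y_0$, he also prefers $\mu(y)$ to $x$. In either case he prefers $\kappa(y)$ to $x$, so $\kappa\in ST(q)$. Likewise, if a man $y\ne y_0$ prefers $x$ to $\lambda(y)$, then $x$ prefers both of her assignments to $y$. So $\lambda\in ST(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pop}]
Identify a matching with the vector of the women's assignments. These vectors lie in the product of the chains $A_q(x)\cup\{x\}$, ordered by preference, which is a distributive lattice. In the notation of Lemma \ref{two}, $\kappa=\mu\vee\nu$ and $\lambda=\mu\wedge\nu$.

Let $\Pi$ be a property of the form ``woman $x$ gets $a$ or better'' or ``man $y$ gets $a$ or worse'', where $y\neq y_0$. If $\mu$ has $\Pi$, then so does $\kappa$. Apply \eqref{daykin} with $X=\{\mu\in ST(p):\mu\text{ has }\Pi\}$ and $Y=ST(q)$. This gives
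\[
|\{\mu\in ST(p):\mu\text{ has }\Pi\}|\cdot|ST(q)|\le|\{\nu\in ST(q):\nu\text{ has }\Pi\}|\cdot|ST(p)|.
\]
So $\Pi$ is at least as likely under $UN(q)$ as under $UN(p)$, as required. The statement with the sides exchanged follows from the symmetry of $UN$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{median}]
For a fixed individual, let $h(a)$ be the probability under $UN$ of getting $a$ or better. The $\lceil N/2\rceil$-th best stable assignment is the best $a$ with $h(a)\ge1/2$. The $(\lfloor N/2\rfloor+1)$-th best is the best $a$ with $h(a)>1/2$. Each median rule gives the first of these to one side and the second to the other side. Both weakly improve when $h$ increases pointwise, so Theorem \ref{pop} applies.
\end{proof}

\section{Proofs of the results of Section \ref{gen}}\label{appD}

\begin{proof}[Proof of Theorem \ref{core}]
$ST$ is decisive and Pareto optimal, and it is coherent by Lemma \ref{trunc}. Conversely, let $F$ have the three properties. We prove that $F(p)=ST(p)$ by induction on the number of acceptable pairs.

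Suppose first that all lists have at most one entry. Then the acceptable pairs form a matching. It is the only Pareto optimal matching and the only stable one, so $F(p)=ST(p)$.

Suppose now that some list has at least two entries. Call a matching \emph{low} if every matched individual gets his or her last entry. Every matching omits some acceptable pair, and a low matching is blocked by any pair that it omits. So no low matching is stable.

Let $\mu$ be a matching that is not low. Choose $z$ and an upper set $B\neq A_p(z)$ with $\mu(z)\in B$, and put $q=p|(z,B)$. By coherence, the induction hypothesis and Lemma \ref{trunc}, in this order,
\[
\mu\in F(p)\iff\mu\in F(q)\iff\mu\in ST(q)\iff\mu\in ST(p).
\]
Hence $ST(p)\subseteq F(p)$, and every matching in $F(p)\setminus ST(p)$ is low.

Suppose that $F(p)$ contains a low matching $\mu$, and take $\nu\in ST(p)$. Both are in $F(p)$, so by coherence they have the same single individuals. Then $\nu$ is at least as good as $\mu$ for everybody, and $\nu\ne\mu$. This contradicts Pareto optimality.
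\end{proof}

\begin{proof}[Proof of Theorem \ref{joint}]
$UN$ is Pareto optimal and symmetric, and it is coherent by Lemma \ref{trunc}. Conversely, let $F$ have the three properties. The matching mechanism that sends $p$ to the support of $F(p)$ is decisive, Pareto optimal and coherent. By Theorem \ref{core}, that support is $ST(p)$. We prove that $F(p)$ is uniform by induction on $N=|ST(p)|$. The case $N=1$ is clear.

Let $N=2$. By coherence, idle truncations do not change the lottery, so we may assume that $p$ is reduced. Then $p$ is circular by Lemma \ref{circular}, and $F(p)(\mu_m)=F(p)(\mu_w)$ by Lemma \ref{auto}.

Let $N\ge3$. By coherence and the induction hypothesis, $F(p)$ conditioned on any proper cut is uniform. So two matchings in a common proper cut have the same probability. Take any $\nu\in ST(p)\setminus\{\mu_w,\mu_m\}$. Some woman $x$ strictly prefers $\nu$ to $\mu_m$. The stable matchings in which she gets $\nu(x)$ or better form a proper cut that contains $\nu$ and $\mu_w$. Hence $F(p)(\nu)=F(p)(\mu_w)$. Using a man in the same way gives $F(p)(\nu)=F(p)(\mu_m)$. Since at least one such $\nu$ exists, all stable matchings have the same probability.
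\end{proof}

\section*{References}
\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{2mm}

Ahlswede, R., Daykin, D.E., 1978. An inequality for the weights of two families of sets, their unions and intersections. Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete 43, 183--185.

Aldershof, B., Carducci, O.M., Lorenc, D.C., 1999. Refined inequalities for stable marriage. Constraints 4, 281--292.

Alkan, A., Y{\i}ld{\i}z, K., 2022. Modular and equitable stable matching rules. Working paper.

Bando, K., Imamura, K., 2016. A necessary and sufficient condition for weak Maskin monotonicity in an allocation problem with indivisible goods. Social Choice and Welfare 47, 589--606.

Bhatnagar, N., Greenberg, S., Randall, D., 2008. Sampling stable marriages: why spouse-swapping won't work. Proceedings of the 19th ACM-SIAM Symposium on Discrete Algorithms, 1223--1232.

Bubboloni, D., Gori, M., Meo, C., 2024. Resolute and symmetric mechanisms for two-sided matching problems. arXiv:2404.01404.

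Chebolu, P., Goldberg, L.A., Martin, R., 2012. The complexity of approximately counting stable matchings. Theoretical Computer Science 437, 35--68.

Daykin, D.E., 1977. A lattice is distributive iff $|A||B|\le|A\vee B||A\wedge B|$. Nanta Mathematica 10, 58--60.

Ehlers, L., 2008. Truncation strategies in matching markets. Mathematics of Operations Research 33, 327--335.

Endriss, U., 2020. Analysis of one-to-one matching mechanisms via SAT solving: impossibilities for universal axioms. Proceedings of the 34th AAAI Conference on Artificial Intelligence.

Gale, D., Shapley, L.S., 1962. College admissions and the stability of marriage. American Mathematical Monthly 69, 9--15.

Gale, D., Sotomayor, M., 1985. Some remarks on the stable matching problem. Discrete Applied Mathematics 11, 223--232.

Gusfield, D., Irving, R.W., 1989. \emph{The stable marriage problem: structure and algorithms}. MIT Press.

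Irving, R.W., Leather, P., 1986. The complexity of counting stable marriages. SIAM Journal on Computing 15, 655--667.

Klaus, B., Klijn, F., 2006. Procedurally fair and stable matching. Economic Theory 27, 431--447.

Kojima, F., 2010. Impossibility of stable and nonbossy matching mechanisms. Economics Letters 107, 69--70.

Kojima, F., Manea, M., 2010. Axioms for deferred acceptance. Econometrica 78, 633--653.

Liu, J., Yin, Y., 2026. Approximating \#BIS in $\exp(\widetilde O(n^{1/3}))$ time. arXiv:2611.06657.

Luce, R.D., 1959. \emph{Individual choice behavior: a theoretical analysis}. Wiley.

Ma, J., 1996. On randomized matching mechanisms. Economic Theory 8, 377--381.

Masarani, F., Gokturk, S.S., 1989. On the existence of fair matching algorithms. Theory and Decision 26, 305--322.

Nizamogullari, D., \"Ozkal-Sanver, \.I., 2014. Characterization of the core in full domain marriage problems. Mathematical Social Sciences 69, 34--42.

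\"Ozkal-Sanver, \.I., 2004. A note on gender fairness in matching problems. Mathematical Social Sciences 47, 211--217.

Roth, A.E., 1982. The economics of matching: stability and incentives. Mathematics of Operations Research 7, 617--628.

Roth, A.E., Sotomayor, M., 1990. \emph{Two-sided matching: a study in game-theoretic modeling and analysis}. Cambridge University Press.

Sasaki, H., Toda, M., 1992. Consistency and characterization of the core of two-sided matching problems. Journal of Economic Theory 56, 218--227.

Satterthwaite, M.A., Sonnenschein, H., 1981. Strategy-proof allocation mechanisms at differentiable points. Review of Economic Studies 48, 587--597.

Teo, C.-P., Sethuraman, J., 1998. The geometry of fractional stable matchings and its applications. Mathematics of Operations Research 23, 874--891.

Toda, M., 2006. Monotonicity and consistency in matching markets. International Journal of Game Theory 34, 13--31.

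\endgroup

\end{document}
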